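# Reduced Random Walks at the Boundary of the Tits Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the boundary behavior of Lam's reduced random walk, and of random walks on Hecke algebras in general, for every irreducible Coxeter group that is neither finite nor affine. With no moment assumption on the steps, the walk converges almost surely to a limit root, whose law is the unique stationary measure on the projectivized Tits cone. When the steps have finite entropy, this law is the Poisson boundary. We deduce a description of the Poisson boundary of isotropic random walks on thick regular buildings of all these types. For the reduced random walk, every region bounded by finitely many walls has rational probability. We also confirm a conjecture of Defant and Lee about their interrobang function.

## 1. Introduction

### 1.1. Random walks on Coxeter groups

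Let $(W,S)$ be a Coxeter system of finite rank. The group $W$ acts by reflections on a convex cone, the *Tits cone*, and the reflecting walls cut this cone into chambers indexed by $W$. Lam's *reduced random walk* [27] repeatedly picks a random wall of its current chamber and crosses it, unless it has crossed that wall before.

We generalize this process in two ways. A return across a wall may succeed with a probability $q<1$, and each step may follow a whole reduced word drawn from a probability measure $\mu$ on $W$. The result is the random walk on the Hecke algebra of $W$, which we call the *Hecke walk*. The case $q=0$ is the random walk for the Demazure product. The excluded case $q=1$ is the ordinary random walk on the group.

We say that $W$ is *indefinite* if it is irreducible and neither finite nor affine. For these groups, we ask where the Hecke walk goes and whether its limit accounts for all of its asymptotic behavior.

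### 1.2. Previous research on Hecke walks

Lam [27] proved that the reduced random walk in an affine Weyl group selects one of finitely many directions. Ayyer and Linusson [3] computed these directions in type A. Bufetov [8] interpreted many particle systems as Hecke walks, and Bufetov and Pahuja [9] recently treated affine type A with $0<q<1$.

Defant and Lee [15] began the study of the reduced random walk in indefinite type. For hyperbolic triangle groups, they proved convergence to the circle at infinity and uniqueness of the stationary measure. For $PGL_2(\mathbb Z)$, they computed that measure. Their proofs use the geometry of the hyperbolic plane. A general indefinite Coxeter group need not be word hyperbolic, and its invariant form need not be Lorentzian.

Hecke walks also arise as the radial parts of isotropic random walks on buildings; see Parkinson's survey [28]. The Poisson boundary is known for bounded range isotropic walks on the vertices of affine buildings [16]. Ancona's theory [2] applies to bounded range walks on Gromov hyperbolic buildings, and Gilch, Müller, and Parkinson [21] proved limit theorems for Fuchsian buildings.

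The models for our results are two theorems about groups. Furstenberg [20] and Guivarc'h and Raugi [22] proved that products of random matrices converge in direction. Chawla, Forghani, Frisch, and Tiozzo [11, 12], extending work of Kaimanovich [25], identified Poisson boundaries assuming only finite entropy. Neither theorem applies directly to a Hecke walk, whose increments depend on its position.

### 1.3. Results

Let $W$ be indefinite, and let $\mu$ be any probability measure whose support contains $S$. We prove that the Hecke walk converges almost surely to a limit root $\zeta$ and that the law $\nu$ of $\zeta$ is the unique stationary measure (**Theorem 4.1**). This extends the convergence and uniqueness theorems of [15] to every indefinite Coxeter group, every $q<1$, and steps with arbitrarily heavy tails.

Our main result (**Theorem 6.1**) is that, if $\mu$ has finite entropy, every bounded harmonic function is the expectation of a bounded function of $\zeta$. In other words, the limit roots with the measure $\nu$ form the Poisson boundary. From this we obtain the Poisson boundary of isotropic random walks on every thick regular building of indefinite type (**Theorem 7.1**). This includes the buildings of indefinite Kac–Moody groups over finite fields, as well as buildings with no automorphisms.

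Along the way, we show that the Hecke walk becomes an ordinary random walk on $W$ when sampled at suitable random times, and that $\nu$ gives mass zero to every hyperplane (**Theorem 5.3**). Thus the finitely supported limit laws found by Lam do not occur in indefinite type.

For the reduced random walk, regions bounded by finitely many walls have rational measure (**Theorem 8.1**). We also prove Conjecture 7.16 of [15] (**Proposition 8.2**). We do not settle the stronger transcendence conjecture stated there.

### 1.4. Outline

Section 2 defines the walk. Section 3 constructs arbitrarily small half-spaces and an open set on which all Demazure operators are uniformly Lipschitz. Section 4 proves convergence, Section 5 constructs renewal times, and Section 6 identifies the Poisson boundary. Section 7 treats buildings, and Section 8 returns to the reduced random walk.

## 2. The Hecke walk on a Coxeter group

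Our reference for Coxeter groups is [5]. Throughout, $W$ is indefinite and $\ell$ is its length function. We write $u\cdot v$ for $uv$ when $\ell(uv)=\ell(u)+\ell(v)$, and we then call the product *reduced*. We write $u\le w$, and call $u$ a *prefix* of $w$, if $w=u\cdot v$ for some $v$.

The *Demazure product* $\star$ is the associative product for which $w\star s$ is the longer of $w$ and $ws$, and likewise on the left. It satisfies $(u\star v)^{-1}=v^{-1}\star u^{-1}$ and
$$u\star v=u'\cdot v=u\cdot v', \tag{2.1}$$
where $u'$ and $v'$ are *subwords* of $u$ and $v$, meaning products of subwords of their reduced words. Each element has finitely many subwords.

Fix parameters $q_s\in[0,1)$ that agree on conjugate generators, and let $q=\max_s q_s$. The *Hecke algebra* has a basis $(T_w)_{w\in W}$ with
$$T_wT_s=\begin{cases}T_{ws}&\text{if }\ell(ws)>\ell(w),\\ q_sT_{ws}+(1-q_s)T_w&\text{otherwise,}\end{cases}$$
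and the same rule holds on the left. In particular, $T_{u\cdot v}=T_uT_v$.

Fix a probability measure $\mu$ on $W$ **whose support contains $S$**, and put $T_\mu=\sum_v\mu(v)T_v$. The *Hecke walk* $(u_n)_{n\geq0}$ is the Markov chain whose transition probabilities from $w$ are the coefficients of $T_wT_\mu$. It starts at the identity unless we say otherwise. Lam's walk is the case in which $q=0$ and $\mu$ is uniform on $S$.

We use the following construction. Fix a reduced word for each element of $W$. The *instructions* for step $n$ consist of an element $v_n\sim\mu$ and uniform variables $U_{n,1},U_{n,2},\ldots$ in $[0,1]$, all independent. Read the word for $v_n$ from left to right. When the position is $w$ and the letter is $s$, move to $ws$ if this increases the length. Otherwise *toss a coin*: if the next unused $U_{n,j}$ is less than $q_s$ (heads), move to $ws$, and if not (tails), stay at $w$.

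The *positions* of the walk include the elements visited in the middle of a step. The *record* of step $n$ consists of $v_n$ and the outcomes of its coins. Let $\mathcal F_n$ be generated by the instructions for the first $n$ steps. The walk can read any $a\in W$ one letter per step and toss only tails, so
$$\Pr[u_{n+\ell(a)}=u_n\star a\mid\mathcal F_n]\ge c_a>0. \tag{2.2}$$

## 3. The Tits cone

### 3.1. Roots and chambers

Take a basis $(\alpha_s)_{s\in S}$ with the symmetric form given by $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. When $m(s,t)=\infty$, any value at most $-2$ is allowed. Let $V$ be the quotient by the radical. The form on $V$ is nondegenerate, and $W$ acts by $sx=x-(x,\alpha_s)\alpha_s$. Fix a Euclidean norm $\|\cdot\|$ on $V$.

The Gram matrix has a negative eigenvalue because $W$ is indefinite. The Perron–Frobenius theorem therefore gives a vector
$$\rho=-\sum_s r_s\alpha_s\qquad\text{with } r_s>0\text{ and }(\rho,\alpha_s)>0\text{ for all }s.$$
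Let $\Delta=\{x:(x,\alpha_s)>0\text{ for all }s\}$. The *chambers* $w\Delta$ are disjoint, and the closure $U$ of their union is a convex cone, the *closed Tits cone*.

The *roots* are the vectors $w\alpha_s$. Each root $\beta$ has a reflection $s_\beta\in W$, and either $\beta$ or $-\beta$ is *positive*, that is, a nonnegative combination of simple roots. Put
$$N(w)=\{\beta\text{ positive}:(w\rho,\beta)<0\}.$$
We use the following standard facts [5, Chapters 3 and 4]:

- For a reduced word $w=s_1\cdots s_k$, the set $N(w)$ consists of the $k$ distinct roots $s_1\cdots s_{j-1}\alpha_{s_j}$. These span $V$ if the word contains every generator.
- We have $u\le w$ if and only if $N(u)\subseteq N(w)$.
- The product $uv$ is reduced if and only if $N(u^{-1})\cap N(v)=\emptyset$.

Define the linear functional $|x|=-(x,\rho)$. If $y\in\Delta$, then $|y|>0$, and $y-wy$ is a nonnegative combination of simple roots. Hence $|x|\ge0$ on $U$. The same argument works with any vector close to $\rho$ in place of $\rho$, so $|x|$ and $\|x\|$ are comparable on $U$. Applying $w$ to a small ball around $\rho$ then gives
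$$\|w\|\le C|w\rho|=C|w^{-1}\rho|. \tag{3.1}$$

Write $[x]=x/|x|$, and set
$$X=\{x\in U:|x|=1\},\qquad z(w)=[w\rho].$$
The set $X$ is compact, and $W$ acts on it projectively. Topological terms for subsets of $X$ refer to the relative topology. If $W$ is generated by the reflections in a hyperbolic Coxeter polyhedron of finite volume and we use its Gram matrix, then $X$ is the closed Klein ball.

A positive root satisfies $(\rho,\beta)\ge c\|\beta\|\ge c'>0$, since $(\beta,\beta)=2$. Each letter of a reduced word for $w$ thus increases $|w\rho|$ by at least a fixed amount. As $|s_\beta\rho|=|\rho|+(\rho,\beta)^2$, only finitely many positive roots have $(\rho,\beta)$ below any given bound.

The set $\Lambda$ of *limit roots* [24] consists of the limits of sequences $[-\beta_k]$ with the $\beta_k$ distinct and positive. Such a point is also the limit of $z(s_{\beta_k})$. Hence $\Lambda$ is a nonempty, compact, $W$-invariant subset of $X$, and its points are isotropic. For $x\in U$ and $y\in W\rho\cup\Lambda$, we have $(x,y)\le0$. Replacing $y$ by $s_\beta y$ gives
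$$(x,y)\le(x,\beta)(y,\beta)\qquad\text{for every root }\beta. \tag{3.2}$$

For a positive root $\beta$, define the *half-space* $H_\beta=\{x\in X:(x,\beta)\le0\}$. Thus $z(w)\in H_\beta$ if and only if $\beta\in N(w)$. We also need the open sets
$$\Sigma_w=\{x\in X:(x,\beta)<0\text{ for all }\beta\in N(w)\},\qquad\Omega_w=w^{-1}\Sigma_w.$$
We have $z(v)\in\Sigma_w$ if and only if $w\le v$, and $z(v)\in\Omega_w$ if and only if $wv$ is reduced. Since the chambers are dense, any finite set of positive roots that are all negative at some point of $X$ is contained in some $N(v)$.

### 3.2. One-way reflections

Following [15], let $\tau_sx=sx$ if $(x,\alpha_s)>0$, and let $\tau_sx=x$ otherwise. Composing along a reduced word gives a continuous map $\tau_u$. It is independent of the word because $\tau_u(vy)=(u\star v)y$ for $y\in\Delta$. We regard these maps as acting on $X$. We have $\tau_{u\star v}=\tau_u\tau_v$, and $\tau_u(X)\subseteq H_\beta$ for $\beta\in N(u)$. Each point $\tau_ux$ equals $u'x$ for a subword $u'$ of $u$.

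For a measure $\lambda$ on $X$, put
$$T_s\lambda=q_s\,s_*\lambda+(1-q_s)(\tau_s)_*\lambda.$$
On the point masses $\delta_{[vy]}$ with $y\in\Delta$ fixed, this is the rule for $T_sT_v$. By continuity, it defines an action of the Hecke algebra on measures. A probability measure $\nu$ is *stationary* if $T_\mu\nu=\nu$. Stationary measures exist by compactness.

### 3.3. Small half-spaces

Our first lemma is a weak form of the Zariski density theorem of Benoist and de la Harpe [4].

**Lemma 3.1.** *Given finitely many nonzero vectors and finitely many hyperplanes in $V$, some element of $W$ moves all of the vectors off all of the hyperplanes.*

*Proof.* A nonzero $W$-invariant subspace contains a simple root by nondegeneracy. It then contains all simple roots, because the Coxeter diagram is connected. So $W$ acts irreducibly.

Let $W_0$ be the identity component of $W$ in the Zariski topology, a normal subgroup of finite index. Let $V_0$ be a minimal nonzero $W_0$-invariant subspace. If $V_0$ were a line, its translates would diagonalize $W_0$. Then $W$ would be virtually abelian, hence finite or affine [14, §17.2]. Thus $\dim V_0\ge2$, so $sV_0\cap V_0\ne0$ for every $s$. Minimality gives $sV_0=V_0$, and therefore $V_0=V$.

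Consequently, moving one given vector off one given hyperplane is a nonempty Zariski open condition on $W_0$. Finitely many such conditions can be met at once, since $W_0$ is an irreducible topological space. ∎

In particular,
$$\text{every }W\text{-orbit in }X\text{ meets every }\Sigma_w\text{ and every }\Omega_w. \tag{3.3}$$
Indeed, choose $y$ in the orbit such that $(w'y,\beta)\ne0$ for all subwords $w'$ of $w$ and all $\beta\in N(w)$. Then $\tau_wy$ lies in the orbit and in $\Sigma_w$.

The next construction is a linear counterpart of the existence of rank-one isometries in indefinite Coxeter groups [10].

**Lemma 3.2.** *There is a point $x_+\in\Lambda$ such that $(y,x_+)<0$ for all $y\in X\setminus\{x_+\}$, and $(x_+,\beta)<0$ for infinitely many positive roots $\beta$.*

*Proof.* Take any $x\in\Lambda$ and apply the maps $\tau_s$ in a fixed cyclic order, without normalizing. (This is the numbers game [5, §4.3].) After $n$ moves, the vector is $x_n=x-\sum_sa_s(n)\alpha_s$, with each $a_s$ nonnegative and nondecreasing. Just after $\tau_s$ is applied,
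$$0\ge(x_n,\alpha_s)=(x,\alpha_s)-2a_s(n)+\sum_{t\ne s}|(\alpha_s,\alpha_t)|\,a_t(n).$$
If one $a_s$ were bounded, then all would be bounded by connectedness. The limit $x_\infty$ would satisfy $|x_\infty|\ge1$ and also $|x_\infty|=\sum_sr_s(x_\infty,\alpha_s)\le0$. So every generator eventually acts nontrivially.

List the nontrivial moves $s_1,\ldots,s_k$ until all generators have appeared, and put $v=s_1\cdots s_k$. Perturbing $x$ into a chamber shows that this word is reduced, since each move then increases the length. Thus $N(v)$ spans $V$, and $(x,\beta)>0$ for all $\beta\in N(v)$. By (3.3), there is a point $x'\in\Lambda\cap\Sigma_v$.

Inequality (3.2) gives $(x,x')<0$, so $x$ and $x'$ span a plane of signature $(1,1)$. If $y\in U$ is orthogonal to this plane, then (3.2) gives $(y,\beta)(x,\beta)\ge0$ and $(y,\beta)(x',\beta)\ge0$ for all $\beta\in N(v)$. Hence $y$ is orthogonal to $N(v)$, and $y=0$.

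By compactness of $X$, both properties persist for nearby planes. We can therefore find roots $\beta,\gamma$ spanning a plane $P$ of signature $(1,1)$ with $P^\perp\cap U=\{0\}$. The element $g=s_\beta s_\gamma$ fixes $P^\perp$ pointwise and has eigenvalues $\kappa^{\pm1}$ on $P$, with $\kappa>1$. Its eigenlines in $P$ are the limits of the lines through $g^{\pm n}\beta$, so they contain points $x_\pm\in\Lambda$. These satisfy $(x_+,x_-)<0$.

Suppose that $y\in X$ and $(y,x_+)=0$. Then $y=tx_++y'$ with $y'\in P^\perp$, and $g^{-n}y\to y'$. Thus $y'\in U$, so $y'=0$ and $y=x_+$.

Finally, write $\beta=ax_++a'x_-$. Since $(\beta,\beta)>0$, we have $aa'<0$, and we may change the sign of $\beta$ so that $a<0<a'$. The roots $g^n\beta$ are then positive for large $n$ and satisfy $(x_+,g^n\beta)<0$. ∎

Let $\Lambda_0$ be the orbit of $x_+$ in $X$. Every point of $\Lambda_0$ has both properties in Lemma 3.2, since an element of $W$ changes the sign of only finitely many roots. Moreover, $\Lambda_0$ is dense in $\Lambda$: if $[-\beta_k]\to y\ne x_+$, then $(x_+,y)<0$, and so $[s_{\beta_k}x_+]\to y$.

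**Lemma 3.3.** *Let $\Omega\subseteq X$ be an open set containing a point $x\in\Lambda_0$.*

1. *There is a neighborhood $\Omega'$ of $x$ such that, for all but finitely many positive roots $\gamma$, if $H_\gamma$ meets $\Omega'$ then $H_\gamma\subseteq\Omega$.*
2. *Infinitely many positive roots $\beta$ satisfy $(x,\beta)<0$ and $H_\beta\subseteq\Omega$.*
3. *For every $r\in W$, there are $e\in W$ and $\beta\in N(e)$ such that $er$ is reduced and $H_\beta\subseteq\Omega$. In particular, $\tau_e(X)\subseteq\Omega$, and $z(v)\in\Omega$ for all $v\ge e$.*

*Proof.* If (1) fails, there are distinct roots $\gamma_k$ and points $y_k,y_k'\in H_{\gamma_k}$ with $y_k\to x$ and $y_k'\notin\Omega$. Pass to a subsequence along which $[-\gamma_k]\to x'$ and $y_k'\to y'$. Then $(x,x')\ge0$, so $x'=x$. Next, $(y',x)\ge0$, so $y'=x$. This is a contradiction. Part (2) follows from (1) and Lemma 3.2.

For (3), take $\ell(r)+1$ roots as in (2) and an element $p$ such that $N(p)$ contains them. Write $p\star r=e\cdot r$. All of the chosen roots lie in $N(er)$, and only $\ell(r)$ elements of $N(er)$ lie outside $N(e)$. ∎

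### 3.4. A uniform Lipschitz bound

We use the finiteness theorem of Brink and Howlett [7], as extended by Fu [19]; see also [17, §3].

**Theorem 3.4.** *Every finite set of positive roots is contained in a finite set $E$ of positive roots that contains the simple roots and satisfies*
$$N(sv)\cap E=\big(\{\alpha_s\}\cup s(N(v)\cap E)\big)\cap E\qquad\text{whenever }\ell(sv)>\ell(v).$$

Fix such a set $E$, and put $\sigma(v)=N(v)\cap E$. Then $s$ and $\sigma(v)$ determine both $\sigma(s\star v)$ and whether $s\star v=v$. Consequently, $u$ and $\sigma(v)$ determine $\sigma(u\star v)$ and $(u\star v)v^{-1}$.

Applying this to inverses as well, we see that the *defect* $\ell(u)+\ell(v)-\ell(u\star v)$ depends only on $\sigma(u^{-1})$ and $\sigma(v)$. It is therefore bounded by a constant $K$. (Such a bound also follows from the boundedness theorem of Chen and Hu [13].) In particular, $\sigma(u^{-1})$ determines which products $uv$ are reduced.

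**Proposition 3.5.** *There are an open set $O\subseteq X$, a point $x_*\in O\cap\Lambda_0$, a set $\sigma_*\subseteq E$, a constant $L$, and a map $u\mapsto\bar u$ from $W$ to itself with the following properties.*

1. *If $z(v)\in O$, then $\sigma(v)=\sigma_*$ and $u\star v=\bar u\cdot v$ for all $u$.*
2. *If $x\in O$, then $\tau_ux=\bar ux$ and $T_{\bar u}\delta_x=\delta_{\tau_ux}$.*
3. *Every $\tau_u$ is $L$-Lipschitz on $O$.*

*Proof.* Choose $w$ such that $N(w)$ spans $V$. As in the proof of (3.3), there is a point $x_*\in\Lambda_0\cap\Sigma_w$ at which no root of $E$ vanishes. Let $O$ be a neighborhood on which the roots of $E\cup N(w)$ keep their signs and are bounded away from zero. All $v$ whose chambers meet $O$ have the same value $\sigma(v)=\sigma_*$, and hence the same value $\bar u=(u\star v)v^{-1}$. This proves (1). It also proves (2) on a dense subset of $O$, and thus on all of $O$.

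For these $v$, the product $\bar uv$ is reduced and $N(w)\subseteq N(v)$. Hence $(\bar u^{-1}\rho,\beta)>0$ for all $\beta\in N(w)$. For $x\in O$ and $\beta\in N(w)$, inequality (3.2) gives
$$|\bar ux|=-(x,\bar u^{-1}\rho)\ge-(x,\beta)(\bar u^{-1}\rho,\beta)\ge c\,(\bar u^{-1}\rho,\beta),$$
where $\bar u$ acts linearly. Take the maximum over the spanning set $N(w)$ and apply (3.1). We obtain $|\bar ux|\ge c'\|\bar u\|$, with $c'>0$ independent of $u$ and $x$. This gives (3), because $\|[y]-[y']\|\le C\|y-y'\|/|y|$ for nonzero $y,y'\in U$. ∎

By Lemma 3.3(3), there is an element $b$ with $z(b)\in O$. We fix one.

## 4. Convergence and uniqueness of the stationary measure

**Theorem 4.1.** *Almost surely, there is a point $\zeta\in\Lambda$ such that $[u_nx]\to\zeta$ for every $x$ in the interior of $U$. The law $\nu$ of $\zeta$ is the only stationary probability measure on $X$, and its support is $\Lambda$. The limit of the walk started at $w$ has law $T_w\nu$.*

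The proof combines the martingale method of [20, 22] with the following uniform contraction property.

**Lemma 4.2.** *For every $\epsilon>0$, there is $a\in W$ such that, for all $u\in W$ and all probability measures $\lambda$ on $X$, the measure $T_{u\star a}\lambda$ gives mass at least $1-\epsilon$ to the ball of radius $\epsilon$ around $\tau_ux_*$.*

*Proof.* Let $\Omega\subseteq O$ be a ball around $x_*$ of radius less than $\epsilon/L$. Take $e$ from Lemma 3.3(3) with $r=b$. Since $eb$ is reduced, $\bar e=e$. Thus $T_e$ takes measures carried by $\Omega$ to measures carried by $\Omega$. In addition, $T_e\lambda\ge(1-q)^{\ell(e)}(\tau_e)_*\lambda$ and $\tau_e(X)\subseteq\Omega$. Therefore
$$(T_e^n\lambda)(X\setminus\Omega)\le\big(1-(1-q)^{\ell(e)}\big)^n.$$
By induction and Proposition 3.5(1), we have $z(e^n)\in\Omega$ and $e^{n+1}=e\cdot e^n$ for all $n\ge1$. Take $a=e^n$ with $n$ large. Then $T_{u\star a}=T_{\bar u}T_e^n$, and parts (2) and (3) of Proposition 3.5 finish the proof. ∎

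*Proof of Theorem 4.1.* Let $\nu$ be any stationary measure. For continuous $f$, put $h(w)=\int f\,d(T_w\nu)$. Then $h(u_n)$ is a bounded martingale. Using a countable dense set of functions $f$, we see that $T_{u_n}\nu$ almost surely converges weakly to a random probability measure $\nu_\infty$, and that $\mathbb E\nu_\infty=\nu$.

For each $a\in W$, inequality (2.2) and the orthogonality of martingale increments give
$$c_a\sum_n\mathbb E\big(h(u_n\star a)-h(u_n)\big)^2\le\sum_n\mathbb E\big(h(u_{n+\ell(a)})-h(u_n)\big)^2<\infty.$$
So, almost surely, $T_{u_n\star a}\nu\to\nu_\infty$ for all $a$. Fix $v\in W$ and apply Lemma 4.2 with $u=u_n\star v$. It shows that $\nu_\infty$ is the point mass at any accumulation point of $\tau_{u_n}\tau_vx_*$. Thus $\nu_\infty=\delta_\zeta$ for some $\zeta$, and
$$\tau_{u_n}\tau_vx_*\longrightarrow\zeta\qquad\text{for all }v\in W. \tag{4.1}$$
The maps $\tau_u$ preserve $\Lambda$, so $\zeta\in\Lambda$. The left side of (4.1) does not involve $\nu$, and $\nu=\mathbb E\delta_\zeta$. This proves uniqueness.

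Next, consider any subsequence along which $\sigma(u_n^{-1})$ is constant and $u_n/\|u_n\|$ converges to a linear map $\pi$. Let $u$ be one of its terms. All of its terms form reduced products with the same elements, so $\tau_{u_n}=u_n$ on $\Omega_u$. By (3.3) and Lemma 3.3(3), there is an element $p$ with $\tau_p(X)\subseteq\Omega_u$. By (4.1), the map $\pi$ sends every point $\tau_p\tau_wx_*$ into $\mathbb R\zeta$.

These points span $V$. Indeed, $\bar w=(w\star b)b^{-1}=wb'b^{-1}$ for a subword $b'$ of $b$. Hence $\tau_p\tau_wx_*$ is proportional to $p'wb'b^{-1}x_*$ for a subword $p'$ of $p$. There are finitely many pairs $(p',b')$, so Lemma 3.1 shows that no hyperplane contains all of these points.

The image of $\pi$ is therefore $\mathbb R\zeta$. If $x$ is interior to $U$, then $x-\epsilon\rho\in U$ for some $\epsilon>0$, so $|u_nx|\ge\epsilon|u_n\rho|\ge c\|u_n\|$. Hence $[u_nx]\to\zeta$ along the subsequence. Every subsequence has a further subsequence of this kind, which proves convergence. The same proof applies from any starting point $w$ and gives the law $T_w\nu$.

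Finally, an open set that meets $\Lambda$ also meets $\Lambda_0$, so it contains some $\tau_e(X)$. It has positive measure because $\nu=T_\mu^{\ell(e)}\nu\ge c\,(\tau_e)_*\nu$ for some $c>0$. ∎

Since $\zeta$ is isotropic and no $z(w)$ is isotropic, the theorem implies that $\ell(u_n)\to\infty$ almost surely.

## 5. Renewal times

The use of cones to define renewal times comes from [21, 23]. Here we must manage without hyperbolicity and without any moment. The next lemma makes this possible by showing that even a very long step backtracks very little.

**Lemma 5.1.** *For any step distribution, step $n$ tosses at most $D_n$ coins, where the $D_n$ are independent and identically distributed with an exponential tail. Their law depends only on $K$ and $q$.*

*Proof.* While only tails are tossed, the walk computes the Demazure product of its position with a reduced word, and each tail adds one to the defect. A step therefore never contains $K+1$ consecutive tails. Let $D_n$ be the first index at which $U_{n,1},U_{n,2},\ldots$ completes a run of $K+1$ values that are at least $q$. ∎

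Fix a positive root $\gamma_*$ with $H_{\gamma_*}\subseteq O$. Call $w$ *marked* if $\gamma_*\in N(w^{-1})$. A marked element satisfies $\sigma(w^{-1})=\sigma_*$. If $w$ is marked, then so is every $u\star w$. Fix a marked element $o$, and set
$$Y=\{v:ov\text{ is reduced}\}=\{v:z(v)\in\Omega_o\}.$$
The set $Y$ is closed under taking prefixes. It is unchanged if we replace $o$ by any $w$ with $\sigma(w^{-1})=\sigma_*$. Let $A$ be the set of instruction sequences for which every position of the walk started at the identity lies in $Y$.

**Lemma 5.2.** *The probability $\theta$ of $A$ is positive.*

*Proof.* We first show that $\liminf_n\ell(u_n)/n>0$ almost surely. Choose $m$ with $\mathbb E\ell(u_m)>2\mathbb ED_1$. The chain $(u_{km})_k$ has the law of the Hecke walk whose step distribution is the law of $u_m$. A step $v$ that tosses at most $D$ coins increases the length by at least $\ell(v)-2D$. The strong law of large numbers thus proves the claim along multiples of $m$. It follows for all $n$, because step $n$ decreases the length by at most $D_n$, and $D_n=O(\log n)$ almost surely.

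Apply Lemma 3.3(1) to a point of $\Lambda_0\cap\Omega_o$, obtaining an open set $\Omega'$ and a finite exceptional set $F$. By Theorem 4.1, with positive probability $z(u_n)\in\Omega'$ for all large $n$. For these $n$, every $\beta\in N(u_n)\setminus F$ satisfies $H_\beta\subseteq\Omega_o$. Step $n+1$ removes at most $D_{n+1}$ roots from $N(u_n)$, and eventually $D_{n+1}<\ell(u_n)-\#F$. All positions from some time onward therefore lie in $Y$.

Hence there is $w\in Y$ from which the walk stays in $Y$ with positive probability. The walk can reach $w$ through its prefixes, one letter per step. ∎

A coin tossed at position $w$ with letter $s$ is *tossed at the root* $-w\alpha_s\in N(w)$. This is the root that heads would remove. Call $n$ a *renewal time* if $\sigma(u_n^{-1})=\sigma_*$ and no later coin is tossed at a root of $N(u_n)$. We write $\operatorname{Ent}$ for Shannon entropy.

**Theorem 5.3.** *Almost surely, there are infinitely many renewal times $R_0<R_1<\cdots$. Put $g_k=u_{R_{k-1}}^{-1}u_{R_k}$ and $G_k=g_1\cdots g_k$.*

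1. *The $g_k$ are independent and identically distributed, and $(g_j)_{j>k}$ is independent of $u_{R_k}$. The product $u_{R_k}=u_{R_0}g_1\cdots g_k$ is reduced, and $G_k\in Y$.*
2. *For every marked $y\in Y$, there is $k$ with $\Pr[G_k=y]>0$.*
3. *If $\operatorname{Ent}(\mu)<\infty$, then $\operatorname{Ent}(g_1)<\infty$.*
4. *The measure $\nu$ and the law $\nu'$ of $\zeta'=\lim_kz(G_k)$ give mass zero to every hyperplane.*

*Proof.* Suppose that $\sigma(u_n^{-1})=\sigma_*$. Run a second walk from the identity using the instructions after time $n$. As long as its position $v$ stays in $Y$, the first walk is at $u_n\cdot v$, and the two walks toss the same coins. The second walk first leaves $Y$ exactly when the first walk first tosses a coin at a root of $N(u_n)$. Thus $n$ is a renewal time if and only if $\sigma(u_n^{-1})=\sigma_*$ and the later instructions lie in $A$.

By (2.2) with $a=o$, the element $u_n$ is marked infinitely often. Each such time is a renewal time with conditional probability $\theta$, and a failure is detected after finitely many steps. Trying again after each failure produces a renewal time beyond any prescribed time.

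(1) Suppose that $n$ is a renewal time and $m<n$. If no coin is tossed at a root of $N(u_m)$ between times $m$ and $n$, then $N(u_m)\subseteq N(u_n)$, so no such coin is tossed later either. The event $\{R_k=n\}$ is therefore the intersection of an event in $\mathcal F_n$ with the event that the later instructions lie in $A$.

Given the past, the instructions after $R_k$ thus have their original law conditioned on $A$. They determine the subsequent records, increments, and gaps between renewal times, by a rule that does not depend on $k$ or on the past. So the blocks of records between successive renewal times are independent and identically distributed. Together with the comparison of the two walks, this proves (1).

(2) With positive probability, the instructions spell a reduced word for $y$, one letter per step, and then continue with a sequence in $A$. The elements $y$ and $o\cdot y$ are marked, so $o\cdot y\cdot v$ is reduced for all $v\in Y$. The whole instruction sequence therefore lies in $A$. If it follows $R_0$, then $R_0+\ell(y)$ is a renewal time.

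(3) By (2.2), every $n\ge\ell(o)$ is a renewal time with probability at least $c_o\theta$. The elementary renewal theorem gives $\mathbb E(R_1-R_0)<\infty$.

Assign the *cost* $-\log\mu(v)+(j+1)\log4$ to a record consisting of $v$ and $j$ coin outcomes, and add the costs within a block. By Lemma 5.1 and the strong law, the first $n$ steps cost $O(n)$ almost surely. The first $k$ blocks therefore cost $O(k)$. Since the blocks are independent and identically distributed, a block has finite expected cost.

The sum of $\exp(-\text{cost})$ over all records is at most $\sum_{j\ge0}2^j4^{-j-1}=1/2$. Its sum over all nonempty blocks is thus at most $1$. By Gibbs' inequality, the entropy of a block is at most its expected cost. The first block determines $g_1$.

(4) The limit $\zeta'=u_{R_0}^{-1}\zeta$ exists by Theorem 4.1, and $\nu'$ is stationary for the law of $g_1$. Let $\Gamma$ be the group generated by the support of that law. Choose $p$ with $\tau_p(X)\subseteq\Omega_o$. For every $w$, the element $p\star w\star o$ is marked and lies in $Y$, so it belongs to $\Gamma$ by (2). It has the form $p'wo'$ for subwords $p',o'$ of $p,o$.

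Lemma 3.1 now shows that no nonzero $\Gamma$-orbit in $V$ lies in a finite union of proper subspaces. That is, $\Gamma$ is strongly irreducible. By Furstenberg's lemma [6, Proposition III.2.3], a stationary measure for a strongly irreducible matrix group gives mass zero to every proper projective subspace. This proves the claim for $\nu'$, and $\nu$ is a countable mixture of translates of $\nu'$. ∎

## 6. The Poisson boundary

A function $h\colon W\to\mathbb R$ is *harmonic* if $h(w)=\mathbb E[h(u_1)\mid u_0=w]$ for all $w$. Every $w$ can be reached from the identity, so $T_w\nu$ is absolutely continuous with respect to $\nu$.

**Theorem 6.1.** *Suppose that $\operatorname{Ent}(\mu)<\infty$. Then the formula*
$$h(w)=\int F\,d(T_w\nu)$$
*defines an isometric bijection from $L^\infty(\Lambda,\nu)$ onto the space of bounded harmonic functions. Thus $(\Lambda,\nu)$ is the Poisson boundary of the Hecke walk.*

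### 6.1. Locating the walk by its length

In a free semigroup, a prefix of an infinite word is determined by its length. Forghani and Tiozzo [18] used this to identify the Poisson boundary, and [11, 12] developed the idea for groups. The following lemma is our substitute.

**Lemma 6.2.** *There are $d\in W$ and $M<\infty$ with the following property. If $p\cdot d$ and $p'$ are prefixes of a common element and $\ell(p)=\ell(p')$, then $\ell(p^{-1}p')\le M$.*

*Proof.* Lemma 3.3 gives positive roots $\gamma_0,\gamma_1,\gamma_2$, all negative at $x_*$, and a finite set $F$ such that
$$H_\gamma\cap H_{\gamma_{i+1}}\ne\emptyset\ \Longrightarrow\ H_\gamma\subseteq H_{\gamma_i}\qquad(\gamma\notin F,\ i=0,1).$$
Choose $d$ with $\gamma_0,\gamma_1,\gamma_2\in N(d)$. Write the common element as $p\cdot d\cdot r$, and let $y=p^{-1}p'$.

The walls separating $p$ from $p'$ are those of $N(p)\setminus N(p')$ and those of $N(p')\setminus N(p)$, and these two sets have the same size. Translating by $p^{-1}$ splits $N(y)$ into two sets of equal size,
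$$N_-=N(y)\cap N(p^{-1}),\qquad N_+=N(y)\cap N(dr).$$

**Case 1.** Suppose that $\gamma_1\in N(y)$. If $\gamma\in N_-\setminus F$, then $z(y)\in H_\gamma\cap H_{\gamma_1}$, so $z(p^{-1})\in H_\gamma\subseteq H_{\gamma_0}$. This puts $\gamma_0$ in $N(p^{-1})\cap N(d)$, which is empty. Hence $N_-\subseteq F$.

**Case 2.** Suppose that $\gamma_1\notin N(y)$. If $\gamma\in N_+\setminus F$, then $z(dr)\in H_\gamma\cap H_{\gamma_2}$, so $z(y)\in H_\gamma\subseteq H_{\gamma_1}$. This is a contradiction. Hence $N_+\subseteq F$.

In both cases, $\ell(y)\le2\,\#F$. ∎

We use Kaimanovich's conditional entropy criterion [25, Theorems 4.5 and 4.6]. Let $G_k=g_1\cdots g_k$ be a random walk on a countable group with increments of finite entropy. Let $\zeta'$ be a measurable boundary map, meaning that $\zeta'(g_1,g_2,\ldots)=g_1\zeta'(g_2,g_3,\ldots)$. Put $P_k^{\zeta'}(w)=\Pr[G_k=w\mid\zeta']$. Then $-\frac1k\log P_k^{\zeta'}(G_k)$ converges almost surely to a constant $\eta$. Moreover, $\eta=0$ if and only if every shift-invariant function of the path $(G_k)$ is almost surely a function of $\zeta'$.

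**Proposition 6.3.** *If $\operatorname{Ent}(\mu)<\infty$, then $\eta=0$ for the walk $(G_k)$ of Theorem 5.3.*

*Proof.* Lengths add in Theorem 5.3(1), so $\ell(G_k)$ is a random walk on $\mathbb Z$ with increments of finite entropy. Such a walk satisfies $\operatorname{Ent}(\ell(G_k))=o(k)$ [26]. Markov's inequality then gives sets $J_k\subseteq\mathbb Z$ of size $\exp(o(k))$ with $\Pr[\ell(G_k)\in J_k]\ge1/2$.

Apply Lemma 3.3(3) to $\Omega_o$ and $r=d\star o$. The resulting element $y=e\cdot(d\star o)$ is marked, lies in $Y$, and has the prefix $e\cdot d$. By Theorem 5.3(2), there is $j$ with $c=\Pr[G_j=y]>0$. For $\xi\in X$, put
$$B_k(\xi)=\{w:\ell(w)\in J_k,\ \text{the product }w(ed)\text{ is reduced, and }\xi\in\Sigma_{wed}\}.$$
If $w,w'\in B_k(\xi)$, then $wed$ and $w'ed$ are prefixes of a common element. If also $\ell(w)=\ell(w')$, then Lemma 6.2 applies to $we$ and $w'e$. Hence $\#B_k(\xi)\le C\,\#J_k=\exp(o(k))$, uniformly in $\xi$.

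The sets $N(G_k)$ increase, and $\zeta'$ almost surely lies on no wall. Thus $\zeta'\in\Sigma_{G_k}$ for all $k$. Considering the event that $\ell(G_k)\in J_k$ and $g_{k+1}\cdots g_{k+j}=y$, we obtain
$$\Pr[G_k\in B_k(\zeta')]\ge c/2.$$
If $\eta$ were positive, this probability would be at most $\exp(o(k)-k\eta/2)+o(1)$, which tends to zero. ∎

### 6.2. Returning to the Hecke walk

Proposition 6.3 still allows the limit of a harmonic function to depend on $u_{R_0}$ as well as on $\zeta$. We now rule this out.

*Proof of Theorem 6.1.* For $F\in L^\infty(\Lambda,\nu)$, the displayed function $h$ is harmonic and satisfies $h(u_n)=\mathbb E[F(\zeta)\mid\mathcal F_n]\to F(\zeta)$. So the map is an isometry.

Conversely, let $h$ be bounded and harmonic. For each $t\in W$, Proposition 6.3 gives a measurable function $F_t$, bounded by $\sup|h|$, such that
$$\limsup_kh(tG_k)=F_t(t\zeta')\qquad\text{almost surely}.$$
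If $y\in Y$ is marked, then conditioning on an event $\{G_j=y\}$ of positive probability gives
$$F_{ty}=F_t\qquad (ty)_*\nu'\text{-almost everywhere}. \tag{6.1}$$

Let $w,w'$ be marked. The products $wG_k$ are reduced, so $w_*\nu'$ is carried by $\Sigma_w$, and likewise for $w'$. If $\Sigma_w\cap\Sigma_{w'}=\emptyset$, these two measures are mutually singular.

Otherwise, $w$ and $w'$ are prefixes of some $r$. Take $e$ from Lemma 3.3(3), applied to $\Omega_o$ and $r$. Both $e\cdot w$ and $e\cdot w'$ are marked and lie in $Y$. By (6.1), the single function $F_{e^{-1}}$ agrees with $F_w$ almost everywhere for $w_*\nu'$, and with $F_{w'}$ almost everywhere for $w'_*\nu'$.

Let $\lambda$ be a finite measure dominating the countably many measures $w_*\nu'$. In both cases above, $F_w=F_{w'}$ holds $\lambda$-almost everywhere on the set where both densities are positive. Hence there is one bounded function $F$ that agrees with $F_w$ almost everywhere for $w_*\nu'$, for every marked $w$.

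By parts (1) and (2) of Theorem 5.3, some $u_{R_k}$ is almost surely marked. On the event $\{u_{R_k}=w\}$, the later renewal positions are $w$ times an independent copy of $(G_j)$. Therefore $\lim_nh(u_n)=F(\zeta)$ almost surely. Taking the conditional expectation given $u_{\ell(w)}=w$ yields $h(w)=\int F\,d(T_w\nu)$ for every $w\in W$. ∎

## 7. Random walks on buildings

We refer to [1] for background. Let $\mathcal B$ be a building of type $(W,S)$ with Weyl distance $\delta$. Assume that it is *thick and regular*: each chamber is $s$-adjacent to exactly $Q_s$ other chambers, where $2\le Q_s<\infty$.

The *isotropic random walk* $(c_n)$ starts at a chamber $c_0$. At each step, it draws $v\sim\mu$ and jumps to a uniformly chosen chamber at Weyl distance $v$. Let $[c_0,c]$ be the union of the minimal galleries from $c_0$ to $c$.

A step can be made by reading a reduced word for $v$ and moving to a uniform $s$-adjacent chamber for each letter $s$. If the letter is a right descent of $\delta(c_0,c)$, exactly one of the $Q_s$ choices moves closer to $c_0$, and the others leave $\delta(c_0,c)$ unchanged. Thus $u_n=\delta(c_0,c_n)$ is the Hecke walk with $q_s=1/Q_s$. We write $\zeta$ for its limit.

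**Theorem 7.1.** *Almost surely, the sets $[c_0,c_n]$ converge pointwise to a set $\mathcal S$ of chambers. If $\operatorname{Ent}(\mu)<\infty$, then the pair $(\zeta,\mathcal S)$ realizes the Poisson boundary: for every bounded harmonic function $h$ on $\mathcal B$, the limit of $h(c_n)$ is almost surely a measurable function of $(\zeta,\mathcal S)$.*

*Proof.* For $w\le\delta(c_0,c)$, exactly one chamber of $[c_0,c]$ lies at Weyl distance $w$ from $c_0$. Call it the *$w$-ancestor* of $c$.

A move that increases the length preserves this ancestor. So does a move whose coin is tossed at a root outside $N(w)$. In that case, the old and new chambers both have the same $w$-ancestor as the projection of $c_0$ onto their common panel.

If $\zeta\in\Sigma_w$, then $w\le u_{R_k}$ for some $k$, so the $w$-ancestor of $c_n$ is eventually a fixed chamber $\mathcal S(w)$. Otherwise, since $\zeta$ lies on no wall, $w$ is eventually not a prefix of $u_n$. This proves convergence to $\mathcal S=\{\mathcal S(w):\zeta\in\Sigma_w\}$. It also shows that $c_{R_k}=\mathcal S(u_{R_k})$.

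Let $\omega$ denote the path $(u_n)$ together with all of its records. Given $\omega$, the chamber $c_n$ is uniform among the chambers at Weyl distance $u_n$ from $c_0$. Indeed, regularity shows that each of the three kinds of letter move (increase, heads, tails) preserves uniformity. Also, the law of the future records depends on the current chamber only through its Weyl distance.

Each $\mathcal S(w)$ is therefore conditionally uniform. Any finitely many of them are determined by a single $\mathcal S(w')$, with $w'$ a common upper bound. So the conditional law of $\mathcal S$ given $\omega$ depends only on $\zeta$. We may realize the joint law by writing $\mathcal S=\mathcal S_{\zeta,Z}$, where $Z$ is a uniform random variable independent of $\omega$.

For $h$ bounded and harmonic, we have
$$\lim_nh(c_n)=\Phi(\omega,\mathcal S),\qquad\text{where }\ \Phi(\omega,\mathcal S)=\limsup_kh\big(\mathcal S(u_{R_k})\big).$$
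For fixed $Z$, the function $\omega\mapsto\Phi(\omega,\mathcal S_{\zeta,Z})$ is invariant under the time shift. By the Markov property and martingale convergence, it is the limit of a bounded harmonic function along $(u_n)$. Theorem 6.1 shows that it equals its conditional expectation given $\zeta$. By Fubini's theorem,
$$\Phi(\omega,\mathcal S)=\int\Phi(\omega',\mathcal S)\,\Pr[d\omega'\mid\zeta]\qquad\text{almost surely},$$
and the right side is a function of $(\zeta,\mathcal S)$. ∎

## 8. Arithmetic properties of the reduced random walk

### 8.1. Rationality

**Theorem 8.1.** *Suppose that $q=0$ and that $\mu$ has finite support and rational values. Then every Boolean combination of finitely many half-spaces has rational $\nu$-measure. Moreover, $\ell(u_n)/n$ converges almost surely to a positive rational number.*

*Proof.* Choose $E$ in Theorem 3.4 to contain the roots in question. The sequence $\sigma(v_n\star\cdots\star v_1)$ is a finite Markov chain with rational transition probabilities. The state $\sigma_*$ can be reached from every state, by applying the letters of an element $e$ with $\tau_e(X)\subseteq O$. The chain thus has a unique stationary distribution, which is rational.

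At time $n$, the chain has the same law as $\sigma(u_n)$. By Theorems 4.1 and 5.3(4), $\sigma(u_n)$ is eventually equal to $\{\beta\in E:(\zeta,\beta)<0\}$. The law of this set is therefore the stationary distribution. This proves the first claim and computes the measures by solving a finite linear system.

Similarly, $\sigma(u_n^{-1})$ is a finite Markov chain with a unique stationary distribution, again rational. The increment $\ell(u_{n+1})-\ell(u_n)$ is an integer determined by $\sigma(u_n^{-1})$ and $v_{n+1}$. The ergodic theorem for finite chains gives a rational limit, which is positive by the proof of Lemma 5.2. ∎

### 8.2. The interrobang function

For $W=PGL_2(\mathbb Z)$, Defant and Lee express $\nu$ through their *interrobang function*, which we denote by $I$. By [15, §7], it is an increasing homeomorphism $[0,1]\to[0,3/8]$ that takes rationals to dyadic rationals. It satisfies $I(1/2)=1/16$ and, for $y\in[0,1]$ and integers $n\ge2$,
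$$I\Big(\frac1{n+y}\Big)=\frac{1-2I(y)}{4^n},\qquad I\Big(\frac1{1+y}\Big)=\frac38-\frac34I(y)-\frac12I\Big(\frac y{1+y}\Big).$$
They conjectured that some dyadic rational has an irrational preimage [15, Conjecture 7.16].

**Proposition 8.2.** *The number $I^{-1}(1/8)$ is irrational.*

*Proof.* Take $y_0\in(0,1/2)$, and put $y_{k+1}=1/(1+y_k)$, $I_k=I(y_k)$, and $t=I_0$. The first functional equation gives $I(y_0/(1+y_0))=t/4$. For $k\ge1$, we have $y_k/(1+y_k)=1/(2+y_{k-1})$. Hence
$$I_1=\frac{3-7t}8,\qquad I_{k+1}=\frac{11}{32}-\frac34I_k+\frac1{16}I_{k-1}\quad(k\ge1).$$
It follows that
$$I_2=\frac{2+23t}{32},\qquad I_3=\frac{41-76t}{128},\qquad I_4=\frac{55+251t}{512}.$$
Since $0<9/251<1/16$, we may choose $y_0$ with $t=9/251$. Then $I_4=1/8$. The number $t$ is not dyadic, so $y_0$ is irrational, and hence so is $y_4=I^{-1}(1/8)$. ∎
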